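\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\ZZ{\mathbb Z[\tfrac12]}
\renewcommand\AA{\mathbb A}
\newcommand\LL{\mathbb L}
\newcommand\cO{\mathcal O}
\newcommand\cE{\mathcal E}
\newcommand\fC{\mathfrak C}
\newcommand\MF{\mathrm{MF}}
\newcommand\vir{\mathrm{vir}}
\newcommand\dR{d_{\mathrm{dR}}}
\newcommand\ext{{\textstyle\bigwedge}}
\newcommand\To{\longrightarrow}
\DeclareMathOperator\spc{sp}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\Cone{Cone}
\DeclareMathOperator\coker{coker}
\DeclareMathOperator\crit{crit}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}
\newtheorem{rmk}[equation]{Remark}

\title{Lagrangian classes in $K$-theory via lattices}
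\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Choa-Oh and Cao-Toda-Zhao attach to a $(-1)$-shifted Lagrangian in a critical locus a homomorphism from the $K$-group of matrix factorisations to the $K$-group of the Lagrangian. We give a short construction of it. A factorisation $(F,d)$ is specialised to the normal cone by reducing the module $F+\lambda^{-1}dF$ modulo the deformation parameter $\lambda$. The result is then tensored with a Clifford algebra.

The construction uses no blowup, singularity category, spin structure or Lagrangian neighbourhood theorem. It also shows that the two earlier specialisations agree.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Joyce-Safronov conjecture}
Let $f$ be a function on a smooth complex stack $U$. The derived critical locus $M=\crit(f)$ is $(-1)$-shifted symplectic \cite{PTVV}, and Joyce-Safronov \cite{JS} predicted that the category $\MF(U,f)$ of matrix factorisations behaves like a Fukaya category for Lagrangians $L\to M$. In $K$-theory one expects a homomorphism from $K(\MF(U,f))$ to $K_0(L,\ZZ)$ which generalises the virtual structure sheaf $\widehat\cO^{\vir}_L$ of Oh-Thomas \cite{OT}. Cao-Toda-Zhao \cite{CTZ} and Choa-Oh \cite{CO} have constructed such homomorphisms.

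We reprove the main theorem of \cite{CO} by a closed formula. To state it, represent $T_{L/U}$ by a self-dual complex $\{T\to E\to T^*\}$, called a \emph{normal form}. The orthogonal bundle $E$ contains a cone $C$ with a smooth map $\pi$ to the intrinsic normal cone $\fC$ of $L\to U$. We write $h$ for even minus odd cohomology, and $\ext^\bullet$ for the sum of the exterior powers, taken without signs.

\begin{thm*}[Theorem \ref{main}]
Let $L\to M=\crit(f)$ be an oriented $(-1)$-shifted Lagrangian. Assume that
\begin{itemize}
\item $L$ is a quasi-compact Artin stack with affine diagonal and the resolution property,
\item $L\to M$ is DM, and $L\to U$ has even virtual dimension.
\end{itemize}
Then, with $\spc$ as in \eqref{idea} below, the formula
\begin{equation}\label{formula}
L^{\vir}(F)\ =\ \frac{h\big(Cl(E)\otimes\pi^*\spc(F)\big)}{\sqrt{[\ext^\bullet E\otimes\det T]}}
\end{equation}
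defines a homomorphism $K(\MF(U,f))\to K_0(L,\ZZ)$, independent of the normal form. For $(U,f)=(\Spec\C,0)$ we have $L^{\vir}(\cO)=\widehat\cO^{\vir}_L$.
\end{thm*}

\subsection*{Square roots}
The square root in \eqref{formula} is a binomial series, as in \cite[Lemma 5.1]{OT}. On a scheme or an algebraic space it acts on $K_0(L,\ZZ)$ as a finite sum.

On a stack, the square roots used in \cite{CO} need not exist. The character $t$ has none in $K^0(B\mathbb G_m,\ZZ)=\ZZ[t^{\pm1}]$, and a Lagrangian over $U=B\mathbb G_m$ with $T_{L/U}=(t\oplus t^{-1})[-1]$ has class $\pm(t^{1/2}-t^{-1/2})$. So for stacks the statement requires a convention. Ours is to complete the $K$-groups at the ideal of classes of rank zero.

The construction does not rely on this choice. The numerator of \eqref{formula} lies in $K_0(L)$ for every $L$. Moreover \eqref{cover} rewrites $L^{\vir}$ using only the square root of a line bundle that appears in \cite{CO}. Whichever uncompleted class is taken for that root, \eqref{cover} is a homomorphism to the uncompleted group, and it sends $\cO$ to the Oh-Thomas class formed with the same root.

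\subsection*{Specialisation}
The hard step in both earlier papers is to move a factorisation $(F,d)$ from $U$ to $\fC$. On the deformation to the normal cone the function $q=f/\lambda^2$ is regular. Its natural square root $\delta=d/\lambda$ may have a pole, so $\delta$ need not preserve $F$. But $\delta^2=q$, so it does preserve $F+\delta F$. We set
\begin{equation}\label{idea}
N=F+\delta F,\qquad \spc(F)=N/\lambda N.
\end{equation}
Any other $\delta$-stable lattice gives the same class, and additivity in $F$ follows. If $k$ contracts $F$ then $\lambda k$ contracts $N$. Nothing more is needed for this step.

\subsection*{Globalisation}
The remaining steps also shorten. The Clifford algebra $Cl(E)$ exists globally, unlike the spinor module. It is a spinor module tensored with a multiplicity space, and the denominator of \eqref{formula} removes the multiplicity. The identity between $q$ and the quadratic form of $E$ comes from a direct computation with the isotropic structure. Finally, any two normal forms have a common enlargement, and enlarging multiplies the numerator and the denominator of \eqref{formula} by the same class.

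\subsection*{Other works}
Choa-Oh \cite{CO} remove the pole of $\delta$ by a graph construction in a product of Grassmannian bundles. The blowup depends on $F$, so they must also compare blowups along morphisms and compositions. Cao-Toda-Zhao \cite{CTZ} specialise sheaves on the zero locus of $f$. They prove that this descends to factorisations using relative singularity categories and compact generation of ind-coherent sheaves. Both papers expect the two specialisations to agree, which we check in Section \ref{compare}. We do not revisit their further results, such as Kn\"orrer periodicity, torus localisation and functoriality.

The outline of our construction and the rescalings $d/\lambda$ and $\lambda k$ come from \cite{CO}. Independence of the lattice is the classical argument for Brauer's decomposition map \cite[\S15.2]{Se}. Closing a subsheaf under the differential is a standard device for coherent factorisations, cf.\ \cite{EP}. Localisation by $2$-periodic complexes goes back to \cite{PV, OS}, and the Clifford algebra graded by its volume element is familiar from the signature operator \cite{LM}. The statement of Lemma \ref{potential} is known \cite{JS, Pa, CO}. The construction in Lemma \ref{normal} is due to Oh-Thomas \cite[Proposition 4.1]{OT}. Kuhn \cite{Ku} connects normal forms by isotropic reductions, and recovers $\widehat\cO^{\vir}_L$ by untwisting a sheaf on a spin gerbe. We include proofs of what we need, and use no result of \cite{CO} or \cite{CTZ}.

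\section{Specialisation of matrix factorisations}

Stacks are locally of finite type over $\C$, and ``locally'' refers to the smooth topology. For a derived stack, coherent sheaves, cones and $K$-groups are those of the classical truncation.

\subsection{Matrix factorisations}
A \emph{factorisation} of a function $g$ on a stack $Y$ is a $\Z/2$-graded coherent sheaf $F$ with an odd endomorphism $d$ such that $d^2=g$. Factorisations and even maps commuting with $d$ form an abelian category, with Grothendieck group $G(Y,g)$. We call $F$ \emph{contractible} if $dk+kd=1$ for some odd $k$, and a \emph{matrix factorisation} if it is locally free.

Take the homotopy category of matrix factorisations, and divide by the thick subcategory generated by totalisations of short exact sequences. The Grothendieck group of this Verdier quotient is $K(\MF(Y,g))$.

\begin{lem}\label{descend}
Let $\phi$ be a function from matrix factorisations to an abelian group. If $\phi$ is additive on short exact sequences and vanishes on locally contractible objects, then it induces a homomorphism on $K(\MF(Y,g))$.
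\end{lem}

\begin{proof}
For a map $a:F\to F'$ the sequence $0\to F'\to\Cone(a)\to F[1]\to0$ is exact. The case $a=1$ gives $\phi(F[1])=-\phi(F)$, so $\phi(\Cone(a))=\phi(F')-\phi(F)$.

Locally contractible objects form a thick subcategory. It contains the totalisation $P$ of any short exact sequence. Indeed, on an affine chart $\mathrm{Hom}(P,-)$ keeps the sequence exact, so the complex $\mathrm{Hom}(P,P)$ is acyclic. Hence $\phi(F)=\phi(F')$ whenever $a$ becomes invertible in the quotient. Every isomorphism in the quotient is a roof of such maps, and every exact triangle is isomorphic to that of a cone.
\end{proof}

\subsection{Specialisation}
Let $L\to U$ be a DM morphism with $L$ quasi-compact, and let $M^o\to U\times\AA^1_\lambda$ be its deformation to the normal cone \cite{Kr, Ma}. It is flat over $\AA^1$ and is isomorphic to $U\times\mathbb G_m$ over $\lambda\ne0$. Its fibre at $\lambda=0$ is the intrinsic normal cone $\fC$, which is quasi-compact.

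A \emph{chart} consists of affine schemes $U',L',V$ with a smooth map $U'\to U$, an \'etale map $L'\to L\times_UU'$ and a closed embedding $L'\subset V$ over $U'$, where $V\to U'$ is smooth. Let $I$ be the ideal of $L'$, with $I^k=\cO_V$ for $k\le0$. The schemes $\Spec\bigoplus_{k\in\Z}I^k\lambda^{-k}$ are smooth over $M^o$ and cover $\fC$. In this section we assume that $f\in I^2$ for a family of charts covering $L$. Then
$$q:=f/\lambda^2$$
is a regular function on $M^o$.

Given a factorisation $(F,d)$ of $f$, pull it back to $M^o$ and invert $\lambda$. The resulting sheaf $F[\lambda^{-1}]$ is exact in $F$, because $U\times\mathbb G_m\to U$ is flat. It carries the operator $\delta=d/\lambda$, with $\delta^2=q$. A \emph{lattice} is a graded coherent subsheaf $N\subset F[\lambda^{-1}]$ such that
$$N[\lambda^{-1}]=F[\lambda^{-1}]\quad\text{and}\quad\delta N\subset N.$$
For any lattice, $(N/\lambda N,\delta)$ is a factorisation of $q$ on $\fC$.

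Let $F^o\subset F[\lambda^{-1}]$ be the image of the pullback of $F$. Since $\delta^2F^o=qF^o\subset F^o$, the sheaf $N_F:=F^o+\delta F^o$ is a lattice. We define
$$\spc(F):=N_F/\lambda N_F.$$

\begin{ex}
Take $L=\{0\}\subset U=\C^2$ and $f=xy$, and write $X=x/\lambda$, $Y=y/\lambda$. For $(d_+,d_-)=(x,y)$ we have $N_F=F^o$, and the specialisation is $(X,Y)$. For $(xy,1)$ the operator $\delta$ has a pole. Here $N_F=\lambda^{-1}\cO\oplus\cO$, and the specialisation is $(XY,1)$.
\end{ex}

\begin{prop}\label{lattice}
\begin{enumerate}
\item Every lattice $N$ satisfies $[N/\lambda N]=[\spc(F)]$ in $G(\fC,q)$.
\item The class $[\spc(F)]$ is additive on short exact sequences.
\item If $F$ is locally contractible, then so is $\spc(F)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $N,N'$ be lattices. As $\fC$ is quasi-compact, each is carried into the other by a power of $\lambda$. Multiplying $N'$ by a power of $\lambda$ does not change its isomorphism class, so assume $N'\subset N$. The lattices $N'+\lambda^jN$, $j\ge0$, descend from $N$ to $N'$. Comparing consecutive ones, we may assume $\lambda N\subset N'\subset N$. Then
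$$[N/\lambda N]=[N/N']+[N'/\lambda N]=[\lambda N/\lambda N']+[N'/\lambda N]=[N'/\lambda N'].$$

(2) Let $0\to F^1\to F^2\to F^3\to0$ be exact and let $N^2$ be a lattice for $F^2$. Its intersection $N^1$ with $F^1[\lambda^{-1}]$ and its image $N^3$ in $F^3[\lambda^{-1}]$ are lattices. Since $N^3$ has no $\lambda$-torsion, $0\to N^1\to N^2\to N^3\to0$ stays exact modulo $\lambda$. Now apply (1).

(3) Suppose $dk+kd=1$ on a chart of $U$, and put $k'=\lambda k$. Then $\delta k'+k'\delta=1$ and $k'F^o\subset F^o$. Therefore $k'\delta F^o\subset F^o+\delta k'F^o\subset N_F$. So $k'$ preserves $N_F$ and contracts $N_F/\lambda N_F$.
\end{proof}

\begin{rmk}
Part (2) holds only at the level of $K$-groups. For $L=\{0\}\subset\AA^1$ and $f=0$, the map $x:\cO\to\cO$ specialises to zero, whereas its cone specialises to the cone of $X:\cO_\fC\to\cO_\fC$. The graph construction of \cite{CO} gives the same answer in this example. We make no claim that specialisation is a triangulated functor.
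\end{rmk}

\section{Clifford factorisation}

\subsection{Clifford bundles}\label{clifford}
Let $E$ be an $SO(2n,\C)$ bundle on a quasi-compact stack $L$, with quadratic function $q_E$. Its Clifford algebra $Cl(E)$ is defined by the relation $e^2=-q_E(e)$. We use the following standard facts \cite{Ch}.

For a maximal isotropic subbundle $\Lambda\subset E$, identify $E/\Lambda$ with $\Lambda^*$ by the anticommutator pairing. The module $S_\Lambda:=Cl(E)/Cl(E)\Lambda$ is filtered with associated graded $\ext^\bullet\Lambda^*$, and $Cl(E)=\mathcal End(S_\Lambda)$. If $E=\Lambda\oplus\Lambda^*$, then $S_\Lambda=\ext^\bullet\Lambda^*$, with $\Lambda$ acting by contraction and $\Lambda^*$ by wedge product. The orientation gives a volume element $\omega\in Cl(E)$ which squares to $1$ and anticommutes with $E$. It acts on $S_\Lambda$ as the parity operator if $\Lambda$ is positive, and as minus that operator otherwise.

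A \emph{Clifford bundle} is a vector bundle $S$ on $L$ with a left $Cl(E)$-module structure. We always grade it by the eigenvalues of $\omega$. In particular $Cl(E)$ is a Clifford bundle, graded by left multiplication by $\omega$ and not by word length.

Let $C\subset E$ be a closed substack with tautological section $\tau$, and let $(G,d)$ be a factorisation of $q_E$ on $C$. On $S\otimes G$ the operator $D=\tau\otimes1+\omega\otimes d$ squares to $-q_E+q_E=0$. For a local section $e$ of $E$ on $L$ we have
\begin{equation}\label{support}
D(e\otimes1)+(e\otimes1)D=\tau e+e\tau .
\end{equation}
The functions on the right generate the ideal of the zero section. So the cohomology sheaves $H^\pm$ of $D$ are coherent sheaves on $L$, and we set
$$h(S\otimes G):=[H^+]-[H^-]\ \in\ K_0(L).$$

\begin{lem}\label{additive}
The class $h(S\otimes G)$ is additive on short exact sequences in $S$ and in $G$, and it vanishes if $G$ is locally contractible. It commutes with flat pullback in $L$, and with tensoring $S$ by a vector bundle on $L$.
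\end{lem}

\begin{proof}
Additivity follows from the six-term exact sequence in cohomology. If $k$ contracts $G$, then $\omega\otimes k$ contracts $S\otimes G$. The last two operations are exact functors.
\end{proof}

\subsection{Isotropic reduction}
Let $J$ be an isotropic subbundle of an $SO$ bundle $E'$, and let $E=J^\perp/J$. Locally there are splittings $E'=E\oplus J\oplus J^*$. We orient $E$ so that $\Lambda\subset E$ is positive exactly when $\Lambda\oplus J^*\subset E'$ is.

\begin{lem}\label{reduction}
Let $G'$ be a factorisation of $q_{E'}$ on a closed substack $C'\subset E'$, and let $G$ be its restriction to $C=C'\cap J^\perp$. Suppose that locally, for some splitting, $C$ lies in $E$, $C'=C\times J^*$, and $G'$ is the pullback of $G$. Regard $C$ as a substack of $E$ by the projection $J^\perp\to E$. Then
$$h\big(Cl(E')\otimes G'\big)=[\ext^\bullet J^*]\cdot h\big(Cl(E)\otimes G\big).$$
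\end{lem}

\begin{proof}
Put $S'=Cl(E')$ and $S=S'/JS'$. Since $J^\perp$ anticommutes with $J$, it acts on $S$, and this makes $S$ a Clifford bundle for $E$. Restricting to $C$ and dividing by $JS'$ gives a chain map $S'\otimes G'\to S\otimes G$.

Locally $Cl(J\oplus J^*)=\mathcal End(\ext^\bullet J)$, so $S'=\ext^\bullet J\otimes S$ with $J^*$ acting by contraction. The gradings match by our choice of orientation. Thus $S'\otimes G'$ is locally the tensor product over $\cO_L$ of $S\otimes G$ with the Koszul resolution of the zero section of $J^*$. The chain map is the augmentation, so it is a quasi-isomorphism.

Now filter $S$ by the $Cl(E)$-submodules generated by products of at most $i$ sections of $E'$. Multiplication identifies the $i$th graded piece with $Cl(E)\otimes\ext^iJ^*$, as one checks in a local splitting. Lemma \ref{additive} gives the result.
\end{proof}

\subsection{Square roots}
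Working on each component, assume $L$ is connected. Let $\mathfrak a\subset K^0(L,\ZZ)$ be the ideal of classes of rank zero. Unless we say otherwise, $K$-groups with $\ZZ$ coefficients are completed $\mathfrak a$-adically. On a scheme or an algebraic space this does not change $K_0$, since multiplication by $\mathfrak a$ lowers the dimension of supports.

For $x\in K^0(L)$ of rank $4^n$, put $\sqrt x=2^n\sum_j\binom{1/2}{j}(4^{-n}x-1)^j$. This is a unit. It is the only square root of $x$ of rank $2^n$, because the sum of two such roots is again a unit. Hence
\begin{equation}\label{root}
\sqrt{w^2x}=w\sqrt x\quad\text{if the rank of $w$ is a power of $2$.}
\end{equation}

\section{Lagrangian class in $K$-theory}

From now on $L\to M=\crit(f)$ satisfies the hypotheses of the Theorem in the Introduction. The function $f$ is locally constant on the points of $M$. Where it is nonzero all factorisations are contractible, and we define the class to be zero. So we assume that $f$ vanishes at the points of $L$.

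\subsection{The potential on the normal cone}
Write $\partial$ for the internal differential on forms, and $\mathsf D=\partial+\dR$ for the total one. The critical locus carries a tautological section $\alpha$ of $\LL_U|_M[-1]$ with $\partial\alpha+\dR f=0$, and its symplectic form is $\dR\alpha$. The isotropic structure of $L$ is a series $\eta=\eta_2+\eta_3+\cdots$, where $\eta_p$ is a $p$-form of degree $-p$, such that $\mathsf D\eta=\dR\alpha$. Thus
\begin{equation}\label{closed}
\mathsf D(f+\alpha-\eta)=0\quad\text{on }L.
\end{equation}

Since $\alpha$ vanishes relative to $U$, the form $\eta_2$ defines a symmetric map
$$\theta:T_{L/U}\To T_{L/U}^\vee[-2].$$
It is the middle arrow of a map from the triangle $T_{L/M}\to T_{L/U}\to T_{M/U}$ to the triangle $\LL_L[-2]\to\LL_{L/U}[-2]\to\LL_U[-1]$. The first arrow is invertible because $L$ is Lagrangian, and the last because $T_{M/U}=\LL_U[-1]$. So $\theta$ is an isomorphism. This is the duality to which the orientation of $L$ refers.

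As $L\to U$ is DM, duality shows that $T_{L/U}$ has amplitude in $[0,2]$. By \cite{BF} the cone $\fC$ is a closed substack of $h^1/h^0(T_{L/U})$, the stack of degree one cocycles $v$ up to homotopy. Evaluating $\eta_2$ gives a quadratic function $\theta(v,v)$ on this stack.

\begin{lem}\label{potential}
We have $f\in I^2$ for a family of charts covering $L$, and $q=\theta(v,v)$ on $\fC$.
\end{lem}

\begin{proof}
Take a smooth map $U'=\Spec R\to U$ and a derived affine scheme $\Spec B$ \'etale over $L\times_UU'$. Choose $B$ semi-free over $R$, with finitely many generators in each degree: $x_i$ in degree $0$ and $w_j$ in negative degrees. This gives a chart with $V=\Spec R[x_i]$. The ideal $I$ is generated by the elements $s_j=\partial w_j$ with $\deg w_j=-1$.

Pull \eqref{closed} back to the de Rham algebra $\mathrm{DR}(B)$. The form $\alpha$ comes from $\crit(f|_{U'})$, whose Koszul algebra is cofibrant over $R$, so we may take $\alpha\in B^{-1}\otimes_R\Omega_R$.

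The algebra $\mathrm{DR}(B)$ is free over $\Omega^\bullet_V$ on the $w_j$ and $\dR w_j$. It is therefore also free on the $w_j$ and $\mathsf Dw_j$. Setting these to zero defines a map of dg algebras
$$\epsilon:\big(\mathrm{DR}(B),\mathsf D\big)\To\big(\Omega_V^\bullet,\dR\big).$$
The element $\epsilon(\dR w_j)=-\epsilon(\partial w_j)$ is $-s_j$ if $\deg w_j=-1$, and is zero otherwise. So $\epsilon$ sends $p$-forms of total degree $k$ into $I^{p-k}\Omega^k_V$. It thus extends to infinite series, with values in the $I$-adic completion.

Since $\epsilon(\alpha)=0$, equation \eqref{closed} says that the formal function $f-\epsilon(\eta)$ has zero differential. In the completed local ring of $V$ at a closed point of $L'$ it is therefore a constant. That constant is the value of $f$, which is zero. This holds at every such point, so
$$f\ \equiv\ \epsilon(\eta_2)\ =\ \sum\eta^{ij}s_is_j\mod I^3.$$
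Here $\sum\eta^{ij}\dR w_i\,\dR w_j$, with $\eta^{ij}\in\cO_V$, is the part of $\eta_2$ that is quadratic in the differentials of the degree $-1$ generators. In particular $f\in I^2$.

On the chart $C_{L'/V}=\Spec\bigoplus I^k/I^{k+1}$ of $\fC$, the function $q$ is the class of $f$ in $I^2/I^3$. The map to $h^1/h^0(T_{L/U})$ is given by the cocycle $v$ with components $[s_j]\in I/I^2$. Hence $\theta(v,v)=\sum\eta^{ij}[s_i][s_j]=q$.
\end{proof}

\subsection{Normal form of the tangent complex}
In this section and the next two, a \emph{complex} is a complex of vector bundles $A=\{A^0\to A^1\to A^2\}$ on $L$ with differential $d$. Its transpose $A^\dagger=\{A^{2*}\to A^{1*}\to A^{0*}\}$ represents $A^\vee[-2]$. A \emph{form} on $A$ is a chain map $\vartheta=(c,b,c^*):A\to A^\dagger$ with $b$ symmetric.

A \emph{representative} is a complex with an isomorphism to $T_{L/U}$ in the derived category and a form inducing $\theta$. It is a \emph{normal form} if it has the shape
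$$\big\{T\xrightarrow{\ a\ }E\xrightarrow{\ a^*\ }T^*\big\},\qquad\vartheta=(1,b,1),$$
with $b$ non-degenerate. We then put $q_E(e)=b(e,e)$. The rank of $E$ is even, say $2n$, because the virtual dimension is even. The orientation of $T_{L/U}$ orients $E$. The sign convention \cite[Section 4]{OT} is that adding $\{K\to K\oplus K^*\to K^*\}$ to a normal form turns a positive $\Lambda$ into a positive $\Lambda\oplus K$.

Since $L$ is noetherian with affine diagonal, we may compute in $D^b(\mathrm{Coh}\,L)$ \cite[Theorem C.1]{HNR}. By the resolution property $T_{L/U}$ is isomorphic to a complex, and the following holds.
\begin{itemize}
\item[$(*)$] A morphism of complexes $P\to Q$ in the derived category becomes a chain map after composing with a suitable termwise surjective quasi-isomorphism $A\to P$. A chain map that is zero in the derived category becomes null-homotopic on such an $A$.
\end{itemize}
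To see this, resolve the apex of a roof by vector bundles in degrees $\le2$ and apply $\tau_{\ge0}$. The result is locally free because $P$ has amplitude in $[0,2]$, and chain maps and homotopies into $P$ or $Q$ factor through it. Adding contractible summands then gives surjectivity.

\begin{lem}\label{normal}
Representatives exist. Each representative $(A,\vartheta)$ determines a normal form $\mathsf N(A,\vartheta)$, and homotopic forms on $A$ give isomorphic normal forms.
\end{lem}

\begin{proof}
Choose a complex $P\cong T_{L/U}$. By $(*)$, $\theta$ is given by a chain map $A\to P^\dagger\to A^\dagger$. Averaging it with its transpose gives a representative.

Given $(A,\vartheta)$, put $T=A^{2*}$. Define $j:A^0\to A^1\oplus T$ by $j(u)=(du,-cu)$, and a symmetric form on $A^1\oplus T$ by
$$\beta\big((x,t),(x',t')\big)=b(x,x')+t(dx')+t'(dx).$$
Up to signs, the sequence
$$0\To A^0\xrightarrow{\ j\ }A^1\oplus T\xrightarrow{\ \beta\ }(A^1\oplus T)^*\xrightarrow{\ j^*\ }A^{0*}\To0$$
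is the cone of $\vartheta$, so it is exact. Hence $E=\coker j$ is a vector bundle on which $\beta$ is non-degenerate. Set $a(t)=(0,t)$, so that $a^*(x,t)=dx$. The maps $c$, $x\mapsto(x,0)$ and $1$ form a quasi-isomorphism from $A$ to $\mathsf N(A,\vartheta):=\{T\to E\to T^*\}$, and it pulls the form back to $\vartheta$.

Let $\vartheta'$ be homotopic to $\vartheta$. Averaging the homotopy with its transpose gives $H:A^1\to T$ with $c'=c+Hd$ and $b'=b+d^*H+H^*d$. The shear $(x,t)\mapsto(x,t+Hx)$ carries $j'$ to $j$ and $\beta'$ to $\beta$. So it induces an isometry $\mathsf N(A,\vartheta')\cong\mathsf N(A,\vartheta)$. This commutes with the maps from $A$ up to the homotopy $H$, so it respects the identifications with $T_{L/U}$.
\end{proof}

\subsection{$K$-theoretic Lagrangian class}
Fix a normal form. Then $\fC\subset[E/T]$. Let $C\subset E$ be its preimage and $\pi:C\to\fC$ the projection, which is smooth. Lemma \ref{potential} says that $\spc$ is defined and that $\pi^*q=q_E$ on $C$. So for a Clifford bundle $S$ and a matrix factorisation $F$ of $f$ we can form
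\begin{equation}\label{chi}
\chi_S(F):=h\big(S\otimes\pi^*\spc(F)\big)\ \in\ K_0(L).
\end{equation}
By Proposition \ref{lattice} and Lemma \ref{additive}, $\chi_S$ is additive and vanishes on locally contractible objects. By Lemma \ref{descend} it is a homomorphism on $K(\MF(U,f))$. The class $\kappa:=[\ext^\bullet E\otimes\det T]$ has rank $4^n$, and we define
\begin{equation}\label{Lvir}
L^{\vir}:=\chi_{Cl(E)}/\sqrt\kappa\ :\ K\big(\MF(U,f)\big)\To K_0\big(L,\ZZ\big).
\end{equation}

\subsection{Independence of the normal form}

\begin{prop}\label{independent}
The homomorphism \eqref{Lvir} is the same for all normal forms.
\end{prop}

\begin{proof}
Let $\mathsf N_1,\mathsf N_2$ be normal forms. By $(*)$ there is a complex $A$ with quasi-isomorphisms $A\to\mathsf N_1$ and $A\to\mathsf N_2$ compatible with the identifications with $T_{L/U}$. After adding contractible summands, both are termwise surjective. The two forms pulled back to $A$ agree in the derived category. By $(*)$ again we may assume they are homotopic, so by Lemma \ref{normal} they give isomorphic normal forms.

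It thus suffices to treat one termwise surjective quasi-isomorphism $g:A\to\mathsf N=\{T\to E\to T^*\}$. We compare $\mathsf N$ with $\mathsf N'=\mathsf N(A,g^*\vartheta)=\{T'\to E'\to T'^*\}$.

The kernel $R$ of $g$ is acyclic. Put $J=R^1/R^0\cong R^2$. Locally $A=\mathsf N\oplus R$, with the zero form on $R$, and the construction of Lemma \ref{normal} gives
\begin{equation}\label{split}
\mathsf N'=\mathsf N\oplus\{J^*\to J^*\oplus J\to J\}.
\end{equation}
Globally, $g^*$ embeds $T$ in $T'$ with quotient $J^*$. The map $x\mapsto(x,0)$ embeds $J$ in $E'$ as an isotropic subbundle, with $J^\perp=(A^1\oplus T)/A^0$. The map $(x,t)\mapsto gx+at$ identifies $J^\perp/J$ with $E$. We obtain quasi-isomorphisms
$$\mathsf N\longleftarrow\{T\to J^\perp\to A^2\}\To\mathsf N'$$
which commute with the maps from $A$. They identify $C$ with $C'\cap J^\perp$ as stacks over $\fC$.

By \eqref{split}, locally $C'=C\times J^*$ and $\pi':C'\to\fC$ factors through the projection to $C$. The orientations match those of Lemma \ref{reduction}. That lemma gives
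$$\chi_{Cl(E')}=w\cdot\chi_{Cl(E)},\qquad w:=[\ext^\bullet J^*].$$
On the other hand $[E']=[E]+[J]+[J^*]$ and $\det T'=\det T\otimes\det J^*$. Since $[\ext^\bullet J\otimes\det J^*]=w$, we get $\kappa'=w^2\kappa$. By \eqref{root} the two quotients \eqref{Lvir} agree.
\end{proof}

\subsection{$(-2)$-shifted symplectic}
We first put \eqref{Lvir} in the shape used in \cite{OT, CO}. We may take $n\ge1$. Let $\rho:\widetilde L\to L$ be the bundle of isotropic flags in $E$ \cite{EG, OT}. It is smooth and projective, $\rho_*\rho^*=1$ on $K_0$, and $\rho^*E$ has a positive maximal isotropic subbundle $\Lambda$. On $\widetilde L$ we have
$$Cl(E)=S_\Lambda\otimes S_\Lambda^*,\qquad[S_\Lambda^*]=[\ext^\bullet\Lambda],\qquad\kappa=[\ext^\bullet\Lambda]^2\cdot\det\Lambda^*\cdot\det T.$$
So $r:=[\ext^\bullet\Lambda]/\sqrt\kappa$ is a square root of $\det\Lambda\otimes\det T^*$ of rank one. Define $\chi_{S_\Lambda}(F)\in K_0(\widetilde L)$ by \eqref{chi}, with $C$ and $\pi^*\spc(F)$ pulled back to $\widetilde L$. Lemma \ref{additive} gives
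\begin{equation}\label{cover}
L^{\vir}(F)=\rho_*\big(r\cdot\chi_{S_\Lambda}(F)\big).
\end{equation}
Like \eqref{chi}, $\chi_{S_\Lambda}$ is a homomorphism with integer coefficients. So if $r$ is replaced by any class in the uncompleted ring $K^0(\widetilde L,\ZZ)$, the right side of \eqref{cover} is a homomorphism to the uncompleted group $K_0(L,\ZZ)$.

Now let $(U,f)=(\Spec\C,0)$, so that $L$ is a $(-2)$-shifted symplectic DM stack. By Lemma \ref{potential} the cone $C$ is isotropic. Let $Y$ be its pullback to $\widetilde L$, and let $Z\subset Y$ be the zero locus of the image $\bar\tau$ of $\tau$ in $\Lambda^*$. On $Z$ the section $\tau$ lies in $\Lambda$. It is therefore a cosection $\sigma$ of $\Lambda^*|_Z$, with zero locus $\widetilde L$, and it vanishes on $C_{Z/Y}\subset\Lambda^*|_Z$. The definition of Oh-Thomas \cite[Section 5.2, Definition 5.9]{OT} reads\footnote{It is stated in \cite{OT} for quasi-projective schemes. On DM stacks we use the same formula, as \cite{CO} do, and rely on the same comparison theorem from \cite{OS}, which is stated for separated DM stacks.}
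\begin{equation}\label{OT}
\widehat\cO^{\vir}_L=\rho_*\Big((-1)^n\,r\cdot\det\Lambda^*\cdot0^!_{\Lambda^*,\sigma}\big[\cO_{C_{Z/Y}}\big]\Big),
\end{equation}
where $0^!_{\Lambda^*,\sigma}$ is the cosection localised Gysin map of Kiem-Li \cite{KL}.

We use the following description of this map, due to Oh-Sreedhar \cite[Section 3]{OS}. Let $W$ be a vector bundle with a cosection $\sigma$ and tautological section $\tau_W$. For a coherent sheaf $\mathcal G$ on $\{\sigma(\tau_W)=0\}\subset W$,
\begin{equation}\label{OS}
0^!_{W,\sigma}[\mathcal G]=h\big(\ext^\bullet W^*\otimes\mathcal G,\ \sigma\wedge+\iota_{\tau_W}\big)\ \in\ K_0(Z(\sigma)).
\end{equation}

\begin{prop}\label{point}
For $(U,f)=(\Spec\C,0)$ we have
$$\chi_{S_\Lambda}(\cO)=(-1)^n\det\Lambda^*\cdot0^!_{\Lambda^*,\sigma}\big[\cO_{C_{Z/Y}}\big]\ \in\ K_0(\widetilde L).$$
Hence \eqref{cover} sends $\cO$ to \eqref{OT}, for any choice of $r$.
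\end{prop}

\begin{proof}
Since $\spc(\cO)=\cO_\fC$, the left side is $h(S_\Lambda,\tau)$, computed on $Y$. We work on the deformation $M^o_{Z/Y}\to\AA^1_t$. The subsheaf
$$\cE:=\Lambda+tE\ \subset\ E$$
is locally free. The form $q_E/t$ is non-degenerate on it, and $\Lambda$ is maximal isotropic. As $\bar\tau$ is divisible by $t$, the section $\tau$ lies in $\cE$. It is isotropic, and its zero locus as a section of $\cE$ is $\widetilde L\times\AA^1$.

Let $P$ be the $2$-periodic complex given by the action of $\tau$ on the module $S_\Lambda$ of $Cl(\cE)$. As in \eqref{support}, its cohomology is coherent on $\widetilde L\times\AA^1$. For $z\in\C$, the exact sequence $0\to P\xrightarrow{t-z}P\to P|_{t=z}\to0$ shows that $h(P|_{t=z})$ is the Gysin restriction of $h(P)$ to $\widetilde L\times\{z\}$. By homotopy invariance of $K_0$, this does not depend on $z$.

At $t=1$ the complex is $(S_\Lambda,\tau)$ on $Y$. At $t=0$ we have $\cE=\Lambda\oplus\Lambda^*$ and $\tau=(\sigma,\tau_{\Lambda^*})$, so the complex is $(\ext^\bullet\Lambda^*,\ \iota_\sigma+\tau_{\Lambda^*}\wedge)$ on $C_{Z/Y}$. With suitable signs, the isomorphisms $\ext^i\Lambda^*\cong\ext^{n-i}\Lambda\otimes\det\Lambda^*$ exchange contraction and wedge product. They identify this complex with the one in \eqref{OS} for $W=\Lambda^*$, tensored with $\det\Lambda^*$ and shifted by $n$.
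\end{proof}

Combining \eqref{Lvir} with Propositions \ref{independent} and \ref{point} proves the result stated in the Introduction.

\begin{thm}\label{main}
Let $L\to\crit(f)$ be an oriented $(-1)$-shifted Lagrangian and a DM morphism, with $L\to U$ of even virtual dimension. Assume $L$ is quasi-compact, with affine diagonal and the resolution property. Then \eqref{Lvir} is a homomorphism $K(\MF(U,f))\to K_0(L,\ZZ)$ which does not depend on the normal form. If $(U,f)=(\Spec\C,0)$, it sends $\cO$ to $\widehat\cO^{\vir}_L$. \qed
\end{thm}

\subsection{Comparison with the earlier specialisations}\label{compare}
This section is not needed for Theorem \ref{main}.

The graph construction of \cite{CO} produces a proper map $\mu:M^o_F\to M^o$ which is an isomorphism over $\lambda\ne0$, with $M^o_F$ flat over $\AA^1$. It also produces a matrix factorisation $\xi$ of $q$ on $M^o_F$ extending $(F,\delta)$. Their specialisation is $R\mu_*(\xi|_{\lambda=0})$.

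Now $\mu_*\xi$ is a lattice. For $i>0$ the factorisation $R^i\mu_*\xi$ is killed by a power of $\lambda$, so by d\'evissage the kernel and cokernel of $\lambda$ on it have the same class in $G(\fC,q)$. The long exact sequence for multiplication by $\lambda$ on $\xi$ and Proposition \ref{lattice}(1) then give
$$\sum_i(-1)^i\big[R^i\mu_*(\xi|_{\lambda=0})\big]=[\spc(F)].$$
Together with \eqref{cover}, this shows that $L^{\vir}$ is the Lagrangian class of \cite{CO}.

In \cite{CTZ} the function $f$ is flat. A matrix factorisation $F$ is replaced by the sheaf $Q=F_+/dF_-$ on $Z(f)$, which is then specialised to the normal cone in the usual way. Regard $Q$ as a factorisation in even degree with $d=0$. Its lattice $N_Q$ is the Rees module, so $\spc(Q)=\bigoplus I^kQ/I^{k+1}Q$ is that usual specialisation. The kernel $F'=dF_-\oplus F_-$ of $F\to Q$ is contractible. By Proposition \ref{lattice} and its proof, $[\spc(F)]=[\spc(Q)]+[\spc(F')]$ with $\spc(F')$ contractible. So the specialisations of \cite{CO} and \cite{CTZ} have the same class in the $K$-group of the derived category of coherent factorisations of $q_E$ on $E$.

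\end{document}
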